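# The hexagonal lattice is the optimal lattice of circular obstacles, for every radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Remove from the plane discs of radius $r$ centred at the points of a lattice of given covolume. We prove that the hexagonal lattice uniquely maximizes the principal Dirichlet eigenvalue and uniquely minimizes the compliance per cell. This holds for every $r$ below the covering radius, whether or not the discs overlap. It settles the lattice case of the honeycomb conjecture of Buttazzo, Santambrogio and Varchon. The proof combines Hadamard's formula with reflection, and uses no asymptotics or computation.

## 1. Introduction

Let $\Lambda\subset\mathbb R^2$ be a lattice of covolume one. Put $d(z)=\operatorname{dist}(z,\Lambda)$ and $\Omega=\{d>r\}$. Let $V(\Lambda,r)=H^1_0(\Omega/\Lambda)$; this is the space of functions in $H^1(\mathbb R^2/\Lambda)$ that vanish a.e. on the discs. For $\kappa\ge0$ define
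$$
\lambda(\Lambda)=\min_{v\in V\setminus\{0\}}\frac{\int|\nabla v|^2}{\int v^2},\qquad
T_\kappa(\Lambda)=\max_{v\in V}\int\big(2v-\kappa v^2-|\nabla v|^2\big),
$$
with integrals over $\mathbb R^2/\Lambda$.

Thus $\lambda$ is the bottom of the Dirichlet spectrum of the perforated plane, and $T_0$ is its compliance (torsional rigidity) per cell. If $\tau$ is the time at which a uniformly started Brownian particle hits a disc, then $T_\kappa=\int_0^\infty e^{-\kappa t}\,\mathbb P(\tau>t)\,dt$. In particular $T_0$ is the mean capture time.

Buttazzo, Santambrogio and Varchon [3] conjectured in 2006 that $k$ discs of radius $rk^{-1/2}$ minimizing the compliance of a plane domain are asymptotically arranged hexagonally. The conjecture is recorded as open in [1]. If the centres lie on $k^{-1/2}\Lambda$ and the domain is smooth with unit area, the compliance is asymptotic to $T_0(\Lambda)/k$. For lattice arrangements, the conjecture therefore says that the hexagonal lattice $\Lambda_{\rm hex}$ minimizes $T_0$.

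### Previous results

* **Point interactions.** Among lattices, $\Lambda_{\rm hex}$ minimizes theta functions (Montgomery [9]) and the renormalized Coulomb energy (Osgood–Phillips–Sarnak [13], Sandier–Serfaty [15]). Computer-assisted proofs for general point configurations were announced in 2026 [11, 12]. These results concern pair energies, which describe $\lambda$ and $T_\kappa$ only in the limit $r\to0$.
* **Small discs.** Paquin-Lefebvre, Iyaniwura and Ward [14] expand $\lambda(\Lambda)$ in powers of $1/|\log r|$. The first coefficient that depends on the lattice is the regular part of the periodic Green function, which selects $\Lambda_{\rm hex}$.
* **Related honeycomb theorems.** The analogue with the distance function in place of the torsion function is known (Fejes Tóth; Morgan–Bolton [10]). Bucur, Buttazzo and de Villeroché [4] prove honeycomb optimality in a different torsion problem, a maximization under an inradius constraint. They allow non-lattice configurations but need sufficiently small discs.

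To my knowledge, optimality of $\Lambda_{\rm hex}$ among lattices for $\lambda$ or $T_\kappa$ was known only through small-radius asymptotics.

### New results

The covering radius of $\Lambda_{\rm hex}$ is $R_*=(4/27)^{1/4}$, and it is classical that no lattice of covolume one has a smaller one. For $r\ge R_*$ the hexagonal discs cover the plane and the problem is trivial. We assume $0<r<R_*$ throughout.

**Theorem 1.** *If $\Lambda$ has covolume one and is not congruent to $\Lambda_{\rm hex}$, then*
$$
\lambda(\Lambda)<\lambda(\Lambda_{\rm hex})\qquad\text{and}\qquad T_\kappa(\Lambda)>T_\kappa(\Lambda_{\rm hex})\quad\text{for all }\kappa\ge0 .
$$

The conjecture of [3] for non-lattice configurations is not proved here.

Let $E$ denote either $\lambda$ or $-T_\kappa$. For $h\ge h_0=(3/4)^{1/4}$ put $b=1/(2h)$, so that $h\ge\sqrt3\,b$. For $0\le\alpha\le b$ let
$$
\Lambda_{\alpha,h}=\mathbb Z(2b,0)+\mathbb Z(\alpha,h),\qquad \Lambda_h=\Lambda_{b,h}.
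$$
The lattices $\Lambda_h$ are rhombic, and $\Lambda_{h_0}=\Lambda_{\rm hex}$.

**Theorem 2.**

1. *$E(\Lambda_{\alpha,h})\le E(\Lambda_h)$.*
2. *The function $h\mapsto E(\Lambda_h)$ is strictly decreasing on $[h_0,\infty)$.*

Theorem 1 follows at once. By choosing a reduced basis, every $\Lambda$ is congruent to some $\Lambda_{\alpha,h}$ with $0\le\alpha\le b$ and $\alpha^2+h^2\ge4b^2$. This forces $h\ge h_0$, with equality only for $\Lambda_{\rm hex}$.

### Method

El Soufi and Kiwan [5] find the sign of Hadamard's derivative for a rotating obstacle by reflecting the solution in a symmetry axis of the obstacle; see also [6, 16]. We apply this idea to a shear of the lattice.

The new difficulty is that the reflected region is bounded by rows of the lattice, where there is no boundary condition. In its place we need the solution to increase along a row, from each disc to the midpoint between discs. Proposition 8 proves this for rhombic lattices by a parabolic maximum principle.

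The two-step scheme of Theorem 2 is the classical one for theta functions [9]. We also use total positivity [7, 8] and polarization [2].

## 2. Preliminaries

### Rows

Let a lattice be generated by $(L,0)$ and $(a,H)$ in orthonormal coordinates $(\sigma,\eta)$, where $0\le a\le L/2$. Suppose the triangle spanned by these vectors has no obtuse angle. It then generates a Delaunay triangulation in which each point of a triangle has a nearest lattice point among the vertices of that triangle. With $\|\sigma\|=\operatorname{dist}(\sigma,L\mathbb Z)$, this gives
$$
d(\sigma,\eta)^2=\min\{\|\sigma\|^2+\eta^2,\ \|\sigma-a\|^2+(H-\eta)^2\}\qquad(0\le\eta\le H).\tag{1}
$$
For $0\le\sigma\le L/2$ we have $\|\sigma-a\|=|\sigma-a|$ and $\|\sigma+a\|=\min(\sigma+a,L-\sigma-a)$. Hence
$$
0\le\|\sigma+a\|-\|\sigma-a\|\le L-2\sigma,\tag{2}
$$
and the first inequality is strict if $\sigma,a\in(0,L/2)$. In particular
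$$
d(L-\sigma,\eta)\ge d(\sigma,\eta)\qquad(0\le\sigma\le L/2,\ 0\le\eta\le H).\tag{3}
$$

### Rhombic lattices

For $\Lambda_h$, in coordinates $(x,y)$, set
$$
A=(0,0),\quad B=(2b,0),\quad C=(b,h),\quad M=\tfrac12B,\quad N=\tfrac12C .
$$
The triangle $ABC$ is acute. Its circumcentre $O$ lies in its interior and in $\Omega$. The closed quadrilateral $D=AMON$ is the part of the triangle that belongs to the Voronoi cell of $A$.

We also use coordinates along the side $AC$:
$$
L=|C|,\quad \xi=(c,s)=C/L,\quad n=(s,-c),\quad \sigma=\xi\cdot z,\quad\eta=n\cdot z .
$$
Here $s>c>0$. In these coordinates $C=(L,0)$ and $B=(a,H)$, where $a=2b^2/L$ and $H=2bh/L$. The condition $h\ge\sqrt3\,b$ says exactly that $a\le L/2$, with equality only for $h=h_0$. So (1)–(3) apply. The segment $NO$ lies on the line $\sigma=L/2$.

Call $(h,r)$ *regular* if $r\notin\{b,L/2\}$. Then $\partial\Omega$ consists of circular arcs, and at any corner exactly two circles meet, transversally.

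Every point of $\Omega$ can be joined to a Voronoi vertex by a path on which $d$ increases. The Voronoi vertices are $\pm O$ modulo the lattice. So $\Omega/\Lambda_h$ is connected, or it has two components exchanged by $z\mapsto-z$.

### The survival probability

Let $u(z,t)$ be the probability that Brownian motion with generator $\Delta$, started at $z$, avoids the discs up to time $t$. Then
$$
u_t=\Delta u\ \text{ in }\Omega,\qquad u=0\ \text{ on the discs},\qquad u(\cdot,0)=1\ \text{ in }\Omega .
$$
Clearly $u_t\le0$. The strong maximum principle gives
$$
u>0,\qquad \Delta u=u_t<0\qquad\text{in }\Omega\times(0,\infty).\tag{4}
$$
The function $u$ has all the symmetries of $\Lambda_h$. It is even about the lines $x=0$, $x=b$, $y=0$ and $y=h$, and $u(C-z,t)=u(z,t)$. In particular $\nabla u=0$ at $M$ and at $N$ whenever these points lie in $\Omega$.

Let $w$ be the following optimizer for $E$.

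* For $T_\kappa$, take $w=\int_0^\infty e^{-\kappa t}u\,dt$.
* For $\lambda$, take $\lim_{t\to\infty}e^{\lambda t}u$, normalized in $L^2$.

In both cases $w>0$ in $\Omega$. Every inequality $u(z,t)\le u(z',t)$ that holds for all $t$ passes to $w$.

We use a standard gradient estimate. Suppose $e$ solves the heat equation in $(\Omega\cap\{|z-z_0|<2\rho\})\times(t_0-4\rho^2,t_0]$, where $\rho\le r$, and vanishes continuously on $\partial\Omega$. Then
$$
|\nabla e(\cdot,t_0)|\le K\rho^{-1}\sup|e|\qquad\text{in }\Omega\cap\{|z-z_0|<\rho\}.\tag{5}
$$
This follows from a barrier on the exterior discs and interior estimates.

For regular $(h,r)$ and $t>0$, the gradient $\nabla u$ is continuous on $\overline\Omega$ and vanishes at the corners. Indeed, in polar coordinates at a corner, $\Omega$ lies locally in a sector $|\theta|\le\omega<\pi/2$. Choose $\beta\in(1,2)$ with $\beta\omega<\pi/2$. Since $\Delta u$ is bounded for $t$ away from $0$, a barrier $K_1\rho^\beta\cos\beta\theta-K_2\rho^2$ gives $u=O(\rho^\beta)$. Then (5) gives $\nabla u=O(\rho^{\beta-1})$. The elliptic version of this argument shows that $w\in C^1(\overline\Omega)$.

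### Dependence on the lattice

**Lemma 3.** *$E$ is continuous in $(\Lambda,r)$.*

*Proof.* $E$ is nondecreasing in $r$. Optimizers are continuous and vanish on the discs, so testing with $(w-\varepsilon)_+$ gives right continuity in $r$. Taking weak limits of optimizers gives left continuity.

For a matrix $Q$ near the identity, $v\mapsto v\circ Q^{-1}$ maps $V(\Lambda,r)$ into $V(Q\Lambda,r/\|Q^{-1}\|)$. It changes each integral in the definition of $E$ by a factor near $1$. The same holds for $Q^{-1}$, and joint continuity follows. ∎

Put $G(w)=-\lambda w^2$ if $E=\lambda$, and $G(w)=\kappa w^2-2w$ if $E=-T_\kappa$. Define
$$
S=\big(|\nabla w|^2+G(w)\big)I-2\,\nabla w\otimes\nabla w .
$$
Since $2\Delta w=G'(w)$, we have $\operatorname{div}S=0$ in $\Omega$. On $\partial\Omega$, with outward normal $\nu$, we have $S\nu=-|\nabla w|^2\nu$.

**Lemma 4 (Hadamard's formula).** *If $(h,r)$ is regular, then $Q\mapsto E(Q\Lambda_h)$ is differentiable at $Q=I$. Its derivative in the direction of a matrix $Y$ is*
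$$
E'(Y)=\int_{\Omega/\Lambda_h}S:\nabla X .
$$
*Here $X$ is a smooth vector field such that, for every $p\in\Lambda_h$, we have $X(z+p)=X(z)+Yp$, and $X\cdot\nu=Yp\cdot\nu$ on the boundary arcs centred at $p$.*

*Proof.* Under $Q^{-1}$ the perturbed holes become the ellipses $|Q(z-p)|\le r$, $p\in\Lambda_h$. Near a point of $\partial\Omega$ at most two of these defining functions are involved, and their gradients are independent. So we can choose local vector fields that follow the moving arcs, glue them by a periodic partition of unity, and integrate.

This gives diffeomorphisms $\Phi_Q$, smooth in $Q$, with $\Phi_I=\mathrm{id}$ and $\Phi_Q(z+p)=\Phi_Q(z)+Qp$. They map $\Omega$ onto the perturbed domain, arc by arc. Let $X$ be the derivative of $\Phi_Q$ in the direction $Y$.

Pulling back gives a smooth family of coercive quadratic forms on a fixed space. Hence $T_\kappa$ is differentiable. So is the first eigenvalue of each component, because it is simple. If there are two components they remain congruent, so their eigenvalues agree. Differentiating the pulled-back functional at the optimizer gives the formula. ∎

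## 3. Monotonicity of the survival probability

In this section the lattice is $\Lambda_h$, with $h\ge h_0$ and $(h,r)$ regular.

**Lemma 5.** *In $\Omega\cap([0,b]\times[0,h])$ we have $u\,u_{xy}\le u_xu_y$ for all $t>0$.*

*Proof.* Consider the class of bounded functions $F\ge0$ on the rectangle such that
$$
F(x_1,y_1)F(x_2,y_2)\le F(x_1,y_2)F(x_2,y_1)\qquad(x_1\le x_2,\ y_1\le y_2).
$$
It is closed under products and pointwise limits.

It is also preserved by the Neumann heat semigroup $\mathcal P_t$ of the rectangle. Indeed, the Neumann heat kernel of an interval has nonnegative ordered $2\times2$ minors (Karlin–McGregor [8]). The claim follows by applying the Cauchy–Binet composition formula [7] in each variable.

In the rectangle, $\Omega$ is given by $|z|>r$ and $|z-C|>r$. The first distance increases in both coordinates, and the second decreases in both. So if $(x_1,y_1)$ and $(x_2,y_2)$ lie in $\Omega$, then so do $(x_1,y_2)$ and $(x_2,y_1)$. Thus $\mathbf 1_\Omega$ belongs to the class.

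Folding the plane onto the rectangle turns Brownian motion into reflected Brownian motion. A Brownian path that hits a disc almost surely enters its interior immediately. Therefore
$$
u(\cdot,t)=\lim_{k\to\infty}\big(\mathbf 1_\Omega\,\mathcal P_{t/2^k}\big)^{2^k}1 .
$$
So $u(\cdot,t)$ belongs to the class, which gives $(\log u)_{xy}\le0$. ∎

The next lemma is the reflection argument, with an error term.

**Lemma 6.** *Let $m\ge0$, and suppose that $u_\xi\ge-m$ on $AN\cap\Omega$ for $0<t\le t_0$. Then, in the coordinates $(\sigma,\eta)$,*
$$
W:=u(L-\sigma,\eta,t)-u(\sigma,\eta,t)+m(L-2\sigma)\frac\eta H\ \ge\ 0
$$
*for $0\le\sigma\le L/2$, $0\le\eta\le H$ and $0<t\le t_0$.*

*Proof.* Outside $\Omega$ the claim is clear. Let $U=\Omega\cap\big((0,L/2)\times(0,H)\big)$. By (3), $W$ solves the heat equation in $U$ and has nonnegative initial values there. It vanishes on $\sigma=L/2$, and it is nonnegative on $\sigma=0$ by periodicity.

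The trace $q(\sigma)=u(\sigma,0,t)$ is even and $L$-periodic, so $W=0$ on $\eta=0$. On $\eta=H$ we have $u(\sigma,H,t)=q(\sigma-a)$. The hypothesis and (2) then give
$$
u(L-\sigma,H,t)-u(\sigma,H,t)=q(\|\sigma+a\|)-q(\|\sigma-a\|)\ge-m(L-2\sigma).
$$
Thus $W\ge0$ on the parabolic boundary, and the maximum principle applies. Since $W$ is bounded, its discontinuities on $\partial U\times\{0\}$ do not matter. ∎

**Lemma 7.** *Let $(z,t)\in(D\cap\Omega)\times(0,\infty)$ tend to a point $(z_0,t_0)$ with $z_0\in\partial\Omega$ or $t_0=0$. Then $\liminf u_\xi(z,t)\ge0$.*

*Proof.* Suppose first that $t_0>0$. Then $|z_0|=r$. At a corner, $\nabla u=0$. At a smooth point, $u_\xi=|\nabla u|\,\xi\cdot z_0/r\ge0$.

If $t_0=0$ and $z_0\in\Omega$, then $\nabla u\to0$.

Finally let $t_0=0$ and $z_0\in\partial\Omega$. Since $z_0\ne O$, the set of lattice points nearest to $z_0$ is $\{A\}$, $\{A,B\}$ or $\{A,C\}$. Take the row $\Gamma=\mathbb ZC$ in the last case and $\Gamma=\mathbb ZB$ otherwise. Let $\tilde u$ be the survival probability when only the discs centred on $\Gamma$ are present.

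Near $z_0$ the two domains coincide. Moreover $\tilde u-u\to0$ uniformly there as $t\to0$, because the other discs are at positive distance. Extend $\tilde u-u$ by zero to $t\le0$. Then (5) gives $\nabla(\tilde u-u)\to0$ uniformly near $z_0$.

Now consider two distances: that of a point to the line of $\Gamma$, and that of its projection on this line to $\Gamma$. Along a Brownian path they are independent one-dimensional reflected Brownian motions. Each can be coupled monotonically in its starting point, and increasing either one favours survival. So $\tilde u$ is nondecreasing in both.

On $D$ these distances are $y$ and $x$ if $\Gamma=\mathbb ZB$, and $\eta$ and $\sigma$ if $\Gamma=\mathbb ZC$. In either case $\tilde u_\xi\ge0$ on $D$. ∎

**Proposition 8.** *We have $u_\xi\ge0$ in $D\cap\Omega$ for all $t>0$.*

*Proof.* Put $v=u_\xi=cu_x+su_y$, and suppose $v<0$ somewhere in $D\cap\Omega$ at a time $t_1$. For small $\varepsilon>0$, Lemma 7 shows that $v+\varepsilon t$ attains a negative minimum over $(D\cap\Omega)\times(0,t_1]$, at a point $(P,t_0)$. Let $m=-v(P,t_0)>0$. Then
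$$
v_t(P,t_0)<0,\qquad v\ge-m\ \text{ on }(D\cap\Omega)\times(0,t_0].\tag{6}
$$
The point $P$ is not $A$, which lies in a disc. It is not $M$ or $N$, where $\nabla u=0$. Five cases remain. Derivatives are evaluated at $(P,t_0)$ unless stated otherwise.

**Case 1: $P$ is interior to $D$.** Then $v_t=\Delta v\ge0$, contradicting (6).

**Case 2: $P$ lies in the open segment $AM$.** On this segment $u_y=u_{xy}=0$. Minimality gives $cu_{xx}=v_x=0$ and $su_{yy}=v_y\ge0$. So $\Delta u\ge0$, contradicting (4).

**Case 3: $P$ lies in the open segment $MO$.** On this segment $u_x=0$ and $v=su_y$. Hence $u_y<0$, $u_{yy}=0$ and $u_{yyy}\ge0$. By (4), $u_{xx}<0$.

By Lemma 5, the function $uu_{xy}-u_xu_y$ is nonpositive for $x\le b$ near $P$. It vanishes on $x=b$. So its $x$-derivative at $P$ is nonnegative, which reads
$$
u\,u_{xxy}\ge u_{xx}u_y>0 .
$$
Therefore $v_t=s(u_{xxy}+u_{yyy})>0$, contradicting (6).

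**Case 4: $P$ lies in the open segment $AN$.** The vector $n$ points into $D$, so minimality gives $u_{\xi\xi}=0$ and $u_{\xi n}\ge0$. By (4), $u_{nn}<0$. Since $\partial_x=c\,\partial_\xi+s\,\partial_n$ and $\partial_y=s\,\partial_\xi-c\,\partial_n$, we get
$$
u_{xy}=cs\,u_{\xi\xi}+(s^2-c^2)u_{\xi n}-cs\,u_{nn}>0 .
$$
Lemma 5 gives $u_xu_y>0$. Since $v<0$, both $u_x$ and $u_y$ are negative at $P=(x_P,y_P)$.

Consider the rectangle $\mathcal R=[x_P,b-x_P]\times[y_P,h-y_P]$, centred at $N$. Its points are at distance at least $|P|>r$ from $A$ and from $C$, so $\mathcal R\subset\Omega$.

By Lemma 5, $u_x/u$ is nonincreasing in $y$ and $u_y/u$ is nonincreasing in $x$. Hence $u_x<0$ on the left side of $\mathcal R$, and $u_y<0$ on its bottom side. By the symmetry about $N$, the outward normal derivative of $u$ is positive on all four sides. Thus $\int_{\mathcal R}\Delta u>0$, contradicting (4).

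**Case 5: $P$ lies on $NO$, possibly at $O$.** In the coordinates $(\sigma,\eta)$ we have $P=(L/2,\eta_P)$ with $0<\eta_P<H$. By (6), Lemma 6 applies. Since $W=0$ on $\sigma=L/2$,
$$
0\ge W_\sigma=-2u_\xi-2m\frac{\eta_P}H=2m\Big(1-\frac{\eta_P}H\Big)>0 .
$$
This is a contradiction. ∎

On $AM$ we have $u_\xi=cu_x$. So Proposition 8, together with Lemma 6 for $m=0$, gives the following.

**Corollary 9.** *The optimizer $w$ is nondecreasing along the segments from $A$ to $M$ and from $A$ to $N$. Moreover*
$$
w(\sigma,-\eta)=w(L-\sigma,\eta)\ge w(\sigma,\eta)\qquad(0\le\sigma\le L/2,\ 0\le\eta\le H).\tag{7}
$$

## 4. Proof of Theorem 2(2)

Let $h>h_0$ with $(h,r)$ regular, so that $0<a<L/2$. We shear the lattice parallel to $AC$, using
$$
Yz=\frac{n\cdot z}{H}\,\xi .
$$
This fixes the row $\eta=0$ and moves the row $\eta=H$ with velocity $\xi$.

**Step 1: the derivative.** In the coordinates $(\sigma,\eta)$, let $g(\theta)=|\nabla w(r\cos\theta,r\sin\theta)|$ when this point lies on $\partial\Omega$, and let $g(\theta)=0$ otherwise. Since $w$ is even, $g(\theta+\pi)=g(\theta)$.

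Apply the divergence theorem to the formula of Lemma 4, on the part of $\Omega$ in the cylinder $(\mathbb R/L\mathbb Z)\times(0,H)$. By (1), only arcs from the two bounding rows occur. The contributions are as follows.

* The values of $X$ at corresponding points of the two ends differ by $\xi$. So the ends together contribute $-2\int_0^Lw_\sigma w_\eta(\sigma,0)\,d\sigma$, with integrand zero inside the discs.
* The arcs of the row $\eta=0$ contribute nothing.
* The arcs of the row $\eta=H$ have $\nu=-(\cos\theta,\sin\theta)$ with $-\pi<\theta<0$. They contribute $r\int_{-\pi}^0g(\theta)^2\cos\theta\,d\theta$.

Using the evenness of $w$ again, we obtain
$$
E'(Y)=-4\int_0^{L/2}w_\sigma w_\eta(\sigma,0)\,d\sigma+r\int_0^{\pi/2}\big(g(-\theta)^2-g(\theta)^2\big)\cos\theta\,d\theta .\tag{8}
$$

**Step 2: the sign.** On $AN$, Corollary 9 gives $w_\sigma\ge0$, and (7) gives $w_\eta\le0$. So the first term of (8) is nonnegative.

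A point of $\partial\Omega$ on the circle about $A$ with $0<\theta<\pi/2$ lies in the Voronoi cell of $A$, and hence in the range of (7). Both sides of (7) vanish there. Comparing normal derivatives gives $g(-\theta)\ge g(\theta)$ for almost every such $\theta$. So the second integrand is nonnegative.

**Step 3: strictness.** Let $U$ be as in the proof of Lemma 6, and put $\psi=w(L-\sigma,\eta)-w(\sigma,\eta)$. In $U$ we have $\psi\ge0$, and $\Delta\psi=-\lambda\psi$ or $\Delta\psi=\kappa\psi$.

Let $Z_A\in AO$ and $Z_B\in BO$ be the points at distance $r$ from $A$ and from $B$, respectively. They lie in the interiors of the corresponding Voronoi cells. The open segments $Z_AO$ and $Z_BO$ lie in $U$. They lie in the same component $U_0$, because $U$ contains a half-disc centred at $O$.

By (1) and the strict form of (2), the mirror image of $Z_B$ in the line $\sigma=L/2$ lies in $\Omega$. So $\psi(Z_B)>0$, and the strong maximum principle gives $\psi>0$ in $U_0$.

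At the smooth boundary point $Z_A$ we have $\psi=0$. Hopf's lemma gives $g(-\theta)>g(\theta)$ for $\theta$ near the argument of $Z_A$. Hence
$$
E'(Y)>0 .
$$

**Step 4: from shear to stretch.** Return to the coordinates $(x,y)$ and let $J=\operatorname{diag}(1,-1)$. Since $J\Lambda_h=\Lambda_h$, we have $E(JQJ\Lambda_h)=E(Q\Lambda_h)$. So the linear form $E'$ vanishes on off-diagonal matrices.

The diagonal part of $Y$ is $(cs/H)\,J$. The matrix $-J$ generates the family $\Lambda_h$, with parameter $\log h$. Therefore
$$
h\,\frac{d}{dh}E(\Lambda_h)=E'(-J)=-\frac H{cs}\,E'(Y)<0 .
$$
For fixed $r$, at most two values of $h\ge h_0$ are not regular. By Lemma 3, $E(\Lambda_h)$ is continuous in $h$, so it is strictly decreasing on $[h_0,\infty)$. ∎

## 5. Proof of Theorem 2(1)

By Lemma 3 we may assume that $(h,r)$ is regular. We may also assume that $\delta=b-\alpha>0$. We polarize the optimizer $w$ of $\Lambda_h$ to obtain a test function for $\Lambda_{\alpha,h}$.

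Work on the cylinder $(\mathbb R/2b\mathbb Z)\times[0,h]$, and now write $\|x\|=\operatorname{dist}(x,2b\mathbb Z)$. By Corollary 9, $f(x)=w(x,0)$ is a nondecreasing function of $\|x\|$. Put
$$
w^\delta(x,y)=w(-\delta-x,y)=w(x+\delta,y).
$$
The reflection $x\mapsto-\delta-x$ exchanges the half-circle $\mathcal I=[-\delta/2,\,b-\delta/2]$ with its complement. Define
$$
v=\min(w,w^\delta)\ \text{ for }x\in\mathcal I,\qquad v=\max(w,w^\delta)\ \text{ for }x\notin\mathcal I .
$$
Since $w=w^\delta$ over the endpoints of $\mathcal I$, the function $v$ is in $H^1$ of the cylinder. At almost every pair of mirror points, the values of $(v,|\nabla v|)$ are a permutation of those of $(w,|\nabla w|)$. So $\int v$, $\int v^2$ and $\int|\nabla v|^2$ equal the corresponding integrals of $w$.

It remains to show that $v\in V(\Lambda_{\alpha,h},r)$. We have $\|x-b\|=b-\|x\|$ and $\|x-\alpha\|=b-\|x+\delta\|$. Therefore
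$$
\|x\|\le\|x+\delta\|\quad\text{and}\quad\|x-\alpha\|\le\|x-b\|\qquad(x\in\mathcal I),\tag{9}
$$
and both inequalities are reversed off $\mathcal I$.

**Periodicity.** On $y=0$ the traces of $w$ and $w^\delta$ are $f(x)$ and $f(x+\delta)$. On $y=h$ they are $f(x-b)$ and $f(x-\alpha)$. By (9) and the monotonicity of $f$,
$$
v(x,0)=f(x),\qquad v(x,h)=f(x-\alpha)\qquad\text{for all }x.
$$
So $v$ extends to a $\Lambda_{\alpha,h}$-periodic $H^1_{\rm loc}$ function.

**Vanishing on the discs.** By (1), applied to $\Lambda_{\alpha,h}$, only the two bounding rows need to be checked.

* Suppose $\|x\|^2+y^2\le r^2$. Then $w(x,y)=0$. If also $x\notin\mathcal I$, then $w^\delta(x,y)=0$ by the reverse of (9).
* Suppose $\|x-\alpha\|^2+(h-y)^2\le r^2$. Then $w^\delta(x,y)=0$. If also $x\notin\mathcal I$, then $w(x,y)=0$ by the reverse of (9).

In each case $v(x,y)=0$. Thus $v$ is admissible, and $E(\Lambda_{\alpha,h})\le E(\Lambda_h)$. This completes the proofs of Theorems 2 and 1. ∎
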